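# A short proof of the existence of piecewise smooth steady Euler flows with compact support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domínguez-Vázquez, Enciso and Peralta-Salas constructed compactly supported, piecewise smooth steady Euler flows in $\mathbb R^3$ by solving an overdetermined Grad–Shafranov problem. We give a short proof of their theorem, with the same hypotheses, regularity and explicit constants. We divide the stream function by its prescribed Neumann datum and take the Legendre transform. The free boundary problem becomes one scalar equation on the unit disk with a linear boundary condition, and one fixed point argument solves it.

## 1. Introduction

### The theorem

Let $(r,\varphi,z)$ be cylindrical coordinates and let $L=\partial_r^2+\partial_z^2-r^{-1}\partial_r$. Given functions $F$ and $H$, we seek a bounded planar domain $\Omega$ with $\overline\Omega\subset\{r>0\}$, a function $\psi(r,z)$ and a constant $c$ such that

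$$
\begin{cases}
L\psi=r^2H'(\psi)-\tfrac12(F^2)'(\psi)&\text{in }\Omega,\\[2pt]
\psi=0,\quad |\nabla\psi|^2+F(0)^2=cr^2&\text{on }\partial\Omega.
\end{cases}\tag{1}
$$

Let $\widehat\Omega\subset\mathbb R^3$ be the solid obtained by rotating $\Omega$ about the $z$-axis. In $\widehat\Omega$ put

$$
u=\frac1r\big[\psi_r\,e_z-\psi_z\,e_r+F(\psi)\,e_\varphi\big],\qquad p=H(\psi)-\frac{|u|^2}2, \tag{2}
$$

and outside $\widehat\Omega$ put $u=0$ and $p=H(0)-c/2$. We call $(u,p)$ a *weak steady Euler flow* if $\operatorname{div}(u\otimes u)+\nabla p=0$ and $\operatorname{div}u=0$ in the sense of distributions on $\mathbb R^3$.

**Theorem** ([1, Theorem 1.2 and Remark 1.3]). *Let $s>2$ be a non-integer, and let $\widetilde F,H\in C^s((-1,0])$ satisfy*

$$
\widetilde F(0)=0,\qquad a:=H'(0)>0,\qquad b:=-\tfrac12\widetilde F'(0)>0 .
$$

*Fix any $R>\sqrt{3b/a}$ and set*

$$
F_R=\frac{(aR^2+b)(aR^2-3b)}{16}>0,\qquad F(t)=\big[\varepsilon^2F_R+\widetilde F(t)\big]^{1/2}.
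$$

*For every sufficiently small $\varepsilon>0$, problem (1) has a solution $(\Omega,\psi,c)$ with the following properties.*

1. *The domain $\Omega$ is of class $C^{s+1}$. In polar coordinates centred at $(R,0)$, its boundary is the graph of a function $\varepsilon+O(\varepsilon^2)$ of the angle, with the error measured in $C^{s+1}$. In particular, $(r-R)^2+z^2-\varepsilon^2=O(\varepsilon^3)$ on $\partial\Omega$.*

2. *The function $\psi$ belongs to $C^{s+1}(\overline\Omega)$ and is negative in $\Omega$. Moreover,*
$$
\psi=\frac{aR^2+b}{4}\big[(r-R)^2+z^2-\varepsilon^2\big]+O(\varepsilon^3),\qquad
c=\frac{(aR^2+b)(5aR^2+b)}{16R^2}\,\varepsilon^2+O(\varepsilon^3).
$$

3. *The functions $\varepsilon^2F_R+\widetilde F\circ\psi$, $F\circ\psi$ and $H\circ\psi$ belong to $C^s(\overline\Omega)$, and the first two are positive.*

4. *The pair $(u,p)$ is an axisymmetric weak steady Euler flow, and $u$ is nontrivial and compactly supported. In $\widehat\Omega$, up to the boundary, $u$ is of class $C^s$ and $\operatorname{curl}u=F'(\psi)u-rH'(\psi)e_\varphi$ is of class $C^{s-1}$.*

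### Previous work

The first smooth compactly supported steady Euler flows in $\mathbb R^3$ are due to Gavrilov [2]; see also Constantin, La and Vicol [3]. They are *localizable*, meaning that $u\cdot\nabla p=0$, and they require special functions $F$ and $H$. Enciso and Fernández [4] recently constructed smooth non-localizable flows supported in toroidal shells. They use specially designed nonlinearities, so their result does not contain the theorem above, where $\widetilde F$ and $H$ are prescribed.

The only proof of the theorem that I know is the original one [1, §§3–6]. It has four stages:

- The Dirichlet problem is solved on every perturbed disk by the implicit function theorem.
- The solution is expanded in $\varepsilon$, to second order when the disk is unperturbed.
- Its shape derivative is expanded to second order, which gives the shape derivative of the constant $c$.
- The resulting operator of Dirichlet-to-Neumann type is inverted, and the implicit function theorem is applied again.

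The later papers [5], on general nonconstant boundary data, and [6], on helical flows, also solve a Dirichlet problem on a variable domain and then expand its Neumann data.

### What is new

The contribution of this note is the proof, which rests on two substitutions.

First, we divide $\psi$ by the prescribed value of $|\nabla\psi|$. After rescaling, the quotient $\chi$ must satisfy $\chi=0$ and $|\nabla\chi|=1$ on the boundary. For the right value of $c$, the paraboloid $\frac12(|X|^2-1)$ solves the new problem up to $O(\varepsilon^2)$, so no corrector has to be computed.

Second, we take $\xi=\nabla\chi$ as the independent variable. The Neumann condition then says that the domain is the unit disk, and the Dirichlet condition becomes a linear Robin condition.

As a result, we never solve an equation on a variable domain or take a shape derivative. The only expansion needed for existence is the first-order Taylor formula (7) for the coefficients of the equation.

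From [1] we keep the formulation (1), the reflection symmetry in $z$, and the idea of using $c$ to compensate for the translation mode. Hodograph and Legendre transforms are classical in the regularity theory of free boundaries; see Kinderlehrer and Nirenberg [7]. Wang and Wang [8] applied the full Legendre transform to an exterior Serrin-type problem for Hessian equations.

### Tools

Let $D$ be the unit disk, $\nu$ its outer normal, and $\|\cdot\|_\sigma$ the $C^\sigma$ norm. We use three standard facts.

**(A)** For non-integer $\sigma>1$, $C^\sigma$ is a Banach algebra, and $\|E\circ Y\|_\sigma\le C\|E\|_\sigma$ for $Y$ in a bounded subset of $C^\sigma$. The inverse of a bi-Lipschitz $C^\sigma$ map is $C^\sigma$, with a corresponding bound [9, Appendix A].

**(B)** For non-integer $\sigma>2$, the Dirichlet problem for $\Delta$ in $D$, with right side in $C^{\sigma-2}(\overline D)$ and boundary data in $C^\sigma(\partial D)$, has a unique solution in $C^\sigma(\overline D)$ [10, Theorems 6.14 and 6.19].

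**(C)** A continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point [10, Theorem 11.1].

Constants, including those in $O(\cdot)$, depend only on $s,R,H,\widetilde F$. A function of $\xi=(\xi_1,\xi_2)\in\overline D$ is called *even* if it is even in $\xi_2$.

## 2. A linear lemma

Let

$$
V=\{v\in C^{s+1}(\overline D):\ v\text{ is even},\ \ \partial_1v(0)=0,\ \ \partial_\nu v=v\text{ on }\partial D\}.
$$

**Lemma.** *For every even $h\in C^{s-1}(\overline D)$ there is a unique pair $(v,\tau)\in V\times\mathbb R$ with $\Delta v-\tau\xi_1=h$. It satisfies $\|v\|_{s+1}+|\tau|\le C\|h\|_{s-1}$.*

*Proof.* Write $\zeta=\xi_1+i\xi_2$. The harmonic function $\xi_1$ satisfies $\partial_\nu\xi_1=\xi_1$, so Green's formula gives $\int_D\xi_1\Delta v=0$ for $v\in V$. Hence $\tau$ is determined by

$$
\int_D\xi_1(h+\tau\xi_1)=0 .
$$

If $h=0$, then $\tau=0$ and $v=\operatorname{Re}\sum_{n\ge0}\gamma_n\zeta^n$ with real $\gamma_n$. The boundary condition gives $(n-1)\gamma_n=0$, and $\gamma_1=\partial_1v(0)=0$. This proves uniqueness.

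For existence, take $\tau$ as above. By (B), there is $v_0\in C^{s+1}(\overline D)$ with $\Delta v_0=h+\tau\xi_1$ and $v_0|_{\partial D}=0$, and the harmonic extension of $-\partial_\nu v_0$ lies in $C^s(\overline D)$. Both functions are even. Write the extension as $\operatorname{Re}A$, where $A=\sum_{n\ge0}\beta_n\zeta^n$ with real $\beta_n$. Then $A'\in C^{s-1}(\overline D)$ by the Cauchy–Riemann equations, and

$$
\pi\beta_1=-\int_{\partial D}\xi_1\,\partial_\nu v_0=-\int_D\xi_1\Delta v_0=0 .
$$

Therefore $B=\sum_{n\ne1}\beta_n\zeta^n/(n-1)$ satisfies $\zeta B'-B=A$ and $B''=A'/\zeta\in C^{s-1}(\overline D)$. The function $v=v_0+\operatorname{Re}B\in C^{s+1}(\overline D)$ is even and solves the equation. On $\partial D$ it satisfies $\partial_\nu v-v=\partial_\nu v_0+\operatorname{Re}A=0$. Subtracting $\partial_1v(0)\,\xi_1$ puts it in $V$. The estimate follows from the open mapping theorem. $\square$

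## 3. Proof of the theorem

Extend $H$ and $\widetilde F$ to $t>0$ by their Taylor polynomials of degree $\lfloor s\rfloor$ at $0$. The extensions are $C^s$, and they will play no role in the end because $\psi\le0$. The equation in (1) reads $L\psi=f(r,\psi)$, where

$$
f(r,t)=r^2H'(t)-\tfrac12\widetilde F'(t),\qquad f(r,0)=ar^2+b .
$$

### Step 1. Divide by the Neumann datum

Set

$$
m=\frac{aR^2+b}{2},\qquad \lambda_0=\frac1{4R}+\frac{aR}{2m}=\frac{5aR^2+b}{8mR}.
$$

Then $m^2(\lambda_0R-1)=F_R>0$. Fix a compact interval $J\subset(1/R,\infty)$ with $\lambda_0$ in its interior. We parametrize the unknown constant $c$ by $\lambda\in J$, putting

$$
\delta=\varepsilon\sqrt{\frac{\lambda_0R-1}{\lambda R-1}},\qquad
c=\frac{\delta^2m^2\lambda}{R},\qquad
g(r)=m\sqrt{1+\frac{\lambda(r^2-R^2)}{R}} . \tag{3}
$$

These choices ensure that

$$
cr^2-\varepsilon^2F_R=\delta^2g(r)^2,\qquad g(R)=m,\qquad g'(R)=m\lambda. \tag{4}
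$$

The length $\delta$ is comparable to $\varepsilon$, and all estimates below are uniform in $\lambda\in J$.

Write $(r,z)=(R,0)+\delta X$ with $X=(x,y)$. We look for a solution of the form

$$
\Omega=(R,0)+\delta U,\qquad \psi=\delta^2g(r)\,\chi(X). \tag{5}
$$

We have $L\psi=g\,\Delta\chi+\delta(2g'-g/r)\chi_x+\delta^2(Lg)\chi$, and $|\nabla\psi|=\delta g|\nabla\chi|$ wherever $\chi=0$. By (4), problem (1) becomes

$$
\Delta\chi=G(x,\chi,\chi_x)\ \text{ in }U,\qquad \chi=0,\ \ |\nabla\chi|=1\ \text{ on }\partial U, \tag{6}
$$

where, with $r=R+\delta x$ and $g=g(r)$,

$$
G(x,t,q)=\frac{f(r,\delta^2gt)}{g}-\delta\Big(\frac{2g'}{g}-\frac1r\Big)q-\delta^2\,\frac{Lg}{g}\,t .
$$

Let $\alpha=2aR/m-2\lambda$. We claim that, on the cube $[-2,2]^3$,

$$
G=2+\delta\alpha\,(x-q)-4\delta(\lambda-\lambda_0)\,q+E(x,t,q),\qquad \|E\|_{s-1}\le C\varepsilon^2 . \tag{7}
$$

Indeed, the function $t\mapsto H'(\delta^2t)-H'(0)$ vanishes at $0$ and has derivative $\delta^2H''(\delta^2t)$. It is therefore $O(\delta^2)$ in $C^{s-1}$ on bounded intervals, and the same holds with $\widetilde F$ in place of $H$. By (A), replacing $f(r,\delta^2gt)$ by $ar^2+b$ changes $G$ by $O(\delta^2)$ in $C^{s-1}$.

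After this replacement, $G$ is a smooth function of $(\delta,\lambda,x,t,q)$ for $\delta$ near $0$. By (4), its Taylor expansion in $\delta$ is

$$
2+\delta\alpha x-\delta(2\lambda-1/R)\,q+O(\delta^2)
$$

in every $C^k$ norm. Since $2\lambda-1/R=\alpha+4(\lambda-\lambda_0)$, this proves (7).

### Step 2. Take the Legendre transform

Let $v\in V$ with $\|v\|_{s+1}\le\varepsilon$. We define $\chi$ as the Legendre transform of $\frac12(1+|\xi|^2)+v(\xi)$. Explicitly, put

$$
X_v(\xi)=\xi+\nabla v(\xi),\qquad T_v(\xi)=\tfrac12(|\xi|^2-1)+\xi\cdot\nabla v-v,\qquad M=\nabla^2v .
$$

For small $\varepsilon$ we have $|X_v(\xi)-X_v(\xi')|\ge\frac12|\xi-\xi'|$. So $X_v$ is a $C^s$ diffeomorphism of $\overline D$ onto the closure of the domain $U:=X_v(D)$, and $\partial U=X_v(\partial D)$. Define $\chi$ on $\overline U$ by $\chi\circ X_v=T_v$.

The Jacobian matrix of $X_v$ is the symmetric matrix $I+M$, and $\nabla T_v=(I+M)\xi$. The chain rule gives

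$$
\nabla\chi(X_v(\xi))=\xi,\qquad \nabla^2\chi(X_v(\xi))=(I+M)^{-1}. \tag{8}
$$

In particular $\nabla\chi=X_v^{-1}\in C^s$, so $\chi\in C^{s+1}(\overline U)$.

**Both boundary conditions in (6) now hold automatically:** for $|\xi|=1$ we have $|\nabla\chi|=|\xi|=1$ and $\chi=\partial_\nu v-v=0$.

It remains to satisfy the differential equation. By (8), it reads

$$
\operatorname{tr}(I+M)^{-1}=G(\xi_1+\partial_1v,\,T_v,\,\xi_1).
$$

Insert (7) and the identity $(I+M)^{-1}=I-M+M^2(I+M)^{-1}$. The equation becomes

$$
\Delta v-4\delta(\lambda-\lambda_0)\,\xi_1=N(v,\lambda)\quad\text{in }D, \tag{9}
$$

where

$$
N(v,\lambda)=\operatorname{tr}\big[M^2(I+M)^{-1}\big]-\delta\alpha\,\partial_1v-E(\xi_1+\partial_1v,\,T_v,\,\xi_1).
$$

### Step 3. Solve (9)

Let

$$
K=\{v\in V:\|v\|_{s+1}\le\varepsilon\}\times J .
$$

This set is convex, and by the Arzelà–Ascoli theorem it is compact in $C^2(\overline D)\times\mathbb R$.

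For $(v,\lambda)\in K$, the function $N(v,\lambda)$ is even. The three arguments of $E$ take values in $[-2,2]$ and are bounded in $C^s$. By (A) and (7), each of the three terms of $N$ is therefore $O(\varepsilon^2)$ in $C^{s-1}$.

Keep $\delta=\delta(\varepsilon,\lambda)$ as in (3). The Lemma gives a unique pair $(\tilde v,\tilde\lambda)\in V\times\mathbb R$ with

$$
\Delta\tilde v-4\delta(\tilde\lambda-\lambda_0)\,\xi_1=N(v,\lambda), \tag{10}
$$

and this pair satisfies $\|\tilde v\|_{s+1}\le C\varepsilon^2$ and $|\tilde\lambda-\lambda_0|\le C\varepsilon$. So for small $\varepsilon$, the map $(v,\lambda)\mapsto(\tilde v,\tilde\lambda)$ sends $K$ into $K$.

The graph of this map is the subset of $K\times K$ defined by (10). It is closed, because $\delta$, $\alpha$ and $E$ are continuous in $(\lambda,x,t,q)$, so that (10) passes to limits in $C^2(\overline D)\times\mathbb R$. Since $K$ is compact, the map is continuous. By (C) it has a fixed point $(v,\lambda)$. This pair solves (9), and

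$$
\|v\|_{s+1}=O(\varepsilon^2),\qquad \lambda=\lambda_0+O(\varepsilon),\qquad \delta=\varepsilon+O(\varepsilon^2). \tag{11}
$$

By Steps 1 and 2, we have solved the overdetermined problem (1).

### Step 4. Read off the conclusions

*Assertion 1.* By (11) and (A), $\nabla\chi-X=-\nabla v\circ X_v^{-1}=O(\varepsilon^2)$ in $C^s(\overline U)$. Together with $\chi\circ X_v=T_v$, this gives

$$
\chi=\tfrac12(|X|^2-1)+O(\varepsilon^2)\quad\text{in }C^{s+1}(\overline U). \tag{12}
$$

Let $e(\theta)=(\cos\theta,\sin\theta)$. Since $X_v$ is $O(\varepsilon^2)$-close to the identity in $C^s$, the curve $\partial U$ is a polar graph $X=\varrho(\theta)e(\theta)$ with $\|\varrho-1\|_s=O(\varepsilon^2)$. Differentiating $\chi(\varrho e)=0$ gives

$$
\varrho'=-\varrho\,\frac{\nabla\chi(\varrho e)\cdot e'}{\nabla\chi(\varrho e)\cdot e}.
$$

By (12), the right side is $O(\varepsilon^2)$ in $C^s$. Hence $\|\varrho-1\|_{s+1}=O(\varepsilon^2)$. The curve $\partial\Omega$ is the polar graph of $\delta\varrho$, which equals $\varepsilon+O(\varepsilon^2)$ in $C^{s+1}$.

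*Assertion 2.* By (8), $\Delta\chi>0$, so $\chi<0$ in $U$ by the maximum principle. Thus $\psi\in C^{s+1}(\overline\Omega)$ is negative in $\Omega$. From (3), (5), (11), (12) and $g=m+O(\varepsilon)$ we get

$$
\psi=\frac m2\big[(r-R)^2+z^2-\varepsilon^2\big]+O(\varepsilon^3),\qquad c=\frac{m^2\lambda_0}{R}\,\varepsilon^2+O(\varepsilon^3).
$$

These are the stated formulas.

*Assertion 3.* We have $-C\varepsilon^2\le\psi\le0$, $\widetilde F(0)=0$ and $\widetilde F'(0)<0$. Hence $\varepsilon^2F_R+\widetilde F(\psi)\ge\varepsilon^2F_R>0$ for small $\varepsilon$. The regularity follows from (A).

*Assertion 4.* By (2) and assertions 2 and 3, $u$ is $C^s$ up to the boundary of $\widehat\Omega$. In $\widehat\Omega$ it is divergence free and has a positive $e_\varphi$ component. Using (1), we compute

$$
\operatorname{curl}u=\frac{F'(\psi)}r(\psi_re_z-\psi_ze_r)-\frac{L\psi}{r}\,e_\varphi=F'(\psi)\,u-rH'(\psi)\,e_\varphi .
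$$

Since $r\,u\times e_\varphi=-\nabla\psi$, we obtain $u\times\operatorname{curl}u=\nabla(H\circ\psi)$. Therefore, in $\widehat\Omega$,

$$
u\cdot\nabla u=\tfrac12\nabla|u|^2-u\times\operatorname{curl}u=-\nabla p .
$$

The boundary conditions in (1) show that $u$ is tangent to $\partial\widehat\Omega$ and that $p$ equals $p_0:=H(0)-c/2$ there. So the field $u$ and the tensor $u\otimes u+(p-p_0)I$ are divergence free in $\widehat\Omega$, have zero normal component on $\partial\widehat\Omega$, and vanish outside. By the divergence theorem, both are divergence free on $\mathbb R^3$ in the sense of distributions. This proves the theorem. $\blacksquare$

## 4. Two complements

The same construction gives the other two statements made in [1].

**The flows are not localizable.** By (12), $|\nabla\chi|^2=1+2\chi+O(\varepsilon^2)$ and $\chi_x=x+O(\varepsilon^2)$. With (4), (5) and (11), this gives

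$$
|\nabla\psi|^2=cr^2-\varepsilon^2F_R+2m\psi\,\big[1+2\lambda_0(r-R)\big]+O(\varepsilon^4).
$$

Add $F(\psi)^2=\varepsilon^2F_R-2b\psi+O(\varepsilon^4)$ and divide by $r^2$:

$$
|u|^2=c+\frac{2\psi}{R^2}\Big[m-b+\frac{aR^2+5b}{4R}\,(r-R)\Big]+O(\varepsilon^4).
$$

By (5) and (12), the level set $\{\psi=-m\varepsilon^2/4\}$ is a regular closed curve close to a circle of radius $\varepsilon/\sqrt2$. Since $aR^2+5b>0$, the oscillation of $|u|^2$ along this curve is comparable to $\varepsilon^3$. So $p=H(\psi)-|u|^2/2$ is not constant on it. The meridional part of $u$ is tangent to the curve and nonzero there. Hence $u\cdot\nabla p\not\equiv0$ for all small $\varepsilon$.

**The second family of flows** [1, Theorem 7.1]. Let $H$ be as before and let $R>0$ be arbitrary. Take

$$
F=\tfrac14\varepsilon aR^2+F_1,\qquad F_1\in C^s((-1,0]),\quad F_1(0)=F_1'(0)=0.
$$

Then $F^2=\varepsilon^2F_R+\widetilde F_\varepsilon$, where $F_R=a^2R^4/16$ is our constant for $b=0$. The function $\widetilde F_\varepsilon=\frac12\varepsilon aR^2F_1+F_1^2$ satisfies $\widetilde F_\varepsilon(0)=\widetilde F_\varepsilon'(0)=0$, and it is bounded in $C^s$ near $0$ uniformly in $\varepsilon$.

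Steps 1–3 use $\widetilde F$ only through $\widetilde F(0)$, $\widetilde F'(0)$ and such a bound. The strict inequality $b>0$ was used only for the positivity of $F\circ\psi$, which now follows from $F\circ\psi=\frac14\varepsilon aR^2+O(\varepsilon^4)$. So the theorem also holds for this $F$, with $b=0$ in all the formulas.

## References

[1] M. Domínguez-Vázquez, A. Enciso, D. Peralta-Salas, *Piecewise smooth stationary Euler flows with compact support via overdetermined boundary problems*, Arch. Ration. Mech. Anal. 239 (2021), 1327–1347. Numbering follows arXiv:2005.04380.

[2] A. V. Gavrilov, *A steady Euler flow with compact support*, Geom. Funct. Anal. 29 (2019), 190–197.

[3] P. Constantin, J. La, V. Vicol, *Remarks on a paper by Gavrilov: Grad–Shafranov equations, steady solutions of the three dimensional incompressible Euler equations with compactly supported velocities, and applications*, Geom. Funct. Anal. 29 (2019), 1773–1793.

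[4] A. Enciso, A. J. Fernández, *A new approach to compactly supported stationary Euler flows*, arXiv:2610.37251.

[5] M. Domínguez-Vázquez, A. Enciso, D. Peralta-Salas, *Overdetermined boundary problems with nonconstant Dirichlet and Neumann data*, Anal. PDE 16 (2023), 1989–2003.

[6] D. Peralta-Salas, J. Wan, *Piecewise smooth stationary Euler flows with support in a neighborhood of a helix*, arXiv:2607.16141.

[7] D. Kinderlehrer, L. Nirenberg, *Regularity in free boundary problems*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 373–391.

[8] B. Wang, Z. Wang, *A Serrin-type over-determined problem for Hessian equations in the exterior domain*, arXiv:2412.11841.

[9] L. Hörmander, *The boundary problems of physical geodesy*, Arch. Ration. Mech. Anal. 62 (1976), 1–52.

[10] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
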